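\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Isomonodromic systems and topological recursion]{Isomonodromic systems of arbitrary rank, topological recursion and determinantal formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every formal power series solution of the Jimbo--Miwa--Ueno isomonodromy equations with at least one irregular singular point is of topological type, in any rank. Its determinantal correlation functions and its tau-function are thus computed by the topological recursion. Nothing is assumed about the spectral curve: its components turn out to be rational. The theorem also allows ramified poles, and it contains the theorem of Iwaki and Marchal on the two Lax pairs of Painlev\'e 2. The irregular point cannot be dispensed with, since Fuchsian counterexamples exist in every rank $d\ge3$. For Fuchsian systems with generic exponents and at least four poles, we prove that the property holds exactly when the spectral curve is rational, which is automatic when there are enough poles. We also classify the systems of topological type with non-resonant poles and irreducible regular spectral curve.
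\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The determinantal formulas of Berg\`ere and Eynard \cite{BeE} attach correlation functions $W_n$ to a rational linear system $\hbar\,\partial_x\Psi=L\Psi$. These functions obey the loop equations of random matrix theory \cite{BeE,BBE,BEM1}. Under further conditions, known as the topological type (TT) property, their expansion in $\hbar$ is given by the topological recursion \cite{EO} on the spectral curve of $L$. For an isomonodromic system, the recursion then computes the tau-function as well. The TT property is known in the following situations.
\begin{itemize}
\item Iwaki and Marchal \cite{IM} proved it for the Jimbo--Miwa and Harnad--Tracy--Widom Lax pairs of Painlev\'e 2, with monodromy parameter $\theta\neq0$. With Saenz they treated all six Painlev\'e equations \cite{IMS}.
\item Marchal and Orantin \cite{MO} proved it for generic $\mathfrak{sl}_2$ isomonodromic systems. They expected an extension to $\mathfrak{sl}_N$ and left it open.
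\item In arbitrary rank, Belliard, Eynard and Marchal \cite{BEM2} derived it from six assumptions, which they verified for the $(p,q)$ minimal models and the Painlev\'e systems. The assumptions include a spectral curve of genus $0$, an auxiliary curve without double points, and conditions on the subleading terms of $L$. One of them was sharpened in \cite{BBKN} for the $(r,s)$ curves.
\end{itemize}
In the opposite direction, one can start from a curve and use the recursion to build a differential equation \cite{BE17,EGMO} or a determinantal kernel \cite{ABDKS2}. These constructions do not say whether a given solution of the isomonodromy equations is of topological type.

The goal of this article is to decide that question in arbitrary rank, and so to address the question raised in \cite{IM} of which Lax pairs have the TT property. Our main theorem makes assumptions only on the local type of the poles and on the choice of times. They are satisfied by every system of Jimbo, Miwa and Ueno \cite{JMU} which is not Fuchsian.

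Two ideas come from \cite{IM,BEM2}: the time equations control the poles of the $W_n$, and the loop equations control their order in $\hbar$. What is new is the use of the lowest irregular times. Each of them produces a function with a single simple pole on the spectral curve. These functions determine the geometry of the curve, and they dispose of its singular points even when it is reducible. A single comparison with the topological recursion then gives the parity, the leading order and the two-point function together.

\section{Summary of the main results}

\begin{itemize}
\item Every formal solution of a Jimbo--Miwa--Ueno system with an irregular pole is of topological type, and $\ln\tau=\sum_g\hbar^{2g-2}F_g$ up to a constant (Theorem \ref{main} and Corollary \ref{cor:JMU}). The rank, the number and orders of the poles, and the genus, singularities and reducibility of the spectral curve are unrestricted. Theorem \ref{main} also allows ramified poles.
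\item A system with non-resonant poles and irreducible regular spectral curve is of topological type if and only if the curve is rational and a local splitting condition holds. Each such rational curve carries exactly one system of topological type, up to conjugation (Theorem \ref{class}). In particular, formal solutions exist for every Jimbo--Miwa--Ueno type (Proposition \ref{complete}).
\item For Fuchsian systems the statement fails in every rank $d\ge3$. With $m\geq4$ poles and generic exponents it holds exactly when the spectral curve is rational, and this is always the case if $m>d^2-3d+4$ (Theorem \ref{fuchs}).
\end{itemize}

\section{Lax systems of arbitrary rank}

In this section we define the systems under study, describe their spectral curves and recall the topological recursion.

\subsection{Lax systems with a small parameter}

Let $U$ be a polydisc with coordinates $t=(t_j)$, called times, and let $\cO_U$ be its ring of holomorphic functions. Let $a_1(t),\dots,a_m(t)$ be distinct points of $\PP$, holomorphic in $t$. A \emph{Lax system} of rank $d$ is a system
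\begin{equation}\label{lax}
\hbar\,\partial_x\Psi=L\Psi,\qquad \hbar\,\partial_j\Psi=R_j\Psi,\qquad\text{with}\quad \hbar\,\partial_jL-\hbar\,\partial_xR_j+[L,R_j]=0 .
\end{equation}
Here $L=\sum_{k\ge0}\hbar^kL^{(k)}$ and $R_j=\sum_{k\ge0}\hbar^kR_j^{(k)}$ are formal series of $d\times d$ matrices, rational in $x$ and holomorphic in $t$. We require that $L\,dx$ and $R_j$ have no poles outside the $a_i$. The derivative $\partial_j=\partial/\partial t_j$ is always taken at fixed $x$. A single equation with no times is allowed.

We use three conventions. Properties of series in $\hbar$ are meant coefficientwise. All our constructions are covariant under M\"obius transformations of $x$, so any point under study may be assumed finite. Statements about families are made for $t$ in a dense open subset of $U$, and we shrink $U$ without comment.

At a pole $a$, put $\xi=x-a$, $\zeta=\xi^{1/N}$ and $\cA=\cO_U[[\zeta,\hbar]]$. We write $O(\xi^c)$ for elements of $\xi^c\cA$ and $o(\xi^c)$ for elements of $\xi^c\zeta\cA$.

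\begin{defn}\label{nonres}
The pole $a$ is \emph{non-resonant} if, for some $N$,
\begin{equation}\label{normal}
L=\Phi\,\diag\bigl(\partial_xT_\alpha+o(\xi^{-1})\bigr)\,\Phi^{-1},\qquad \Phi=C\,\xi^{\Lambda}\,G,
\end{equation}
where:
\begin{itemize}
\item $C\in GL_d(\cO_U[[\hbar]])$, $G\in GL_d(\cA)$, and $\Lambda$ is a constant diagonal matrix whose entries lie in $\frac1N\mathbb Z$ and differ by less than $1$;
\item $T_1,\dots,T_d$ are pairwise distinct and independent of $\hbar$, and each is a polynomial in $\zeta^{-1}$ without constant term plus a constant multiple of $\ln\xi$.
\end{itemize}
The pole is \emph{unramified} if one can take $N=1$ and $\Lambda=0$, and \emph{ramified} otherwise.
\end{defn}

The poles of \cite{JMU} are those where the leading coefficient of $L$ has distinct eigenvalues. In our setting this is required at $\hbar=0$, and the polar parts of the eigenvalues of $L\,dx$ (the times and the exponents) do not depend on $\hbar$. Such a pole is non-resonant and unramified, by Hensel's lemma. The same argument applies to a generic ramified pole, where the leading coefficient has distinct eigenvalues after conjugation by $C\xi^\Lambda$. All poles are assumed non-resonant from now on.

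\subsection{Spectral curve}

The spectral curve $\Sigma$ is the compact normalization of $\det(y-L^{(0)}(x))=0$. It may be disconnected. We put $\omega=y\,dx$. A point of $\PP$ other than the $a_i$ is called \emph{ordinary}, and so are the points of $\Sigma$ above it. By a \emph{ramification point} we mean an ordinary zero of $dx$. The curve is \emph{regular} if $dy\neq0$ at every ramification point. After shrinking $U$, the ramification profile is constant, and two of the values compared below are either equal for all $t$ or for none.

The points $p$ above a pole correspond to the orbits of the $T_\alpha$ under monodromy in $\xi$. If $p$ has ramification index $r_p$ and $\zeta_p=\xi^{1/r_p}$, then $\omega-dT_p$ is holomorphic at $p$, where
\[
T_p=\sum_{k\ge1}t_{p,k}\,\zeta_p^{-k}+\theta_p\ln\zeta_p .
\]
In \cite{JMU} the times are the $a_i$ and all the $t_{p,k}$, and the exponents $\theta_p$ are constants.

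By \eqref{lax}, $R_j^{(0)}$ commutes with $L^{(0)}$. Its eigenvalues therefore define a meromorphic function $f_j$ on $\Sigma$, holomorphic at ordinary points. Take the trace of the order $\hbar$ part of \eqref{lax} against an eigenprojector of $L^{(0)}$. The commutators drop out, and we obtain the Poisson relation of \cite{BEM2}:
\begin{equation}\label{poisson}
\partial_j\omega=df_j .
\end{equation}
Near a ramification point of index $r$ above $x=u(t)$, the function $y$ is holomorphic in $t$ and $\zeta=(x-u)^{1/r}$. So for any derivative $\partial$ in the parameters,
\begin{equation}\label{rauch}
\partial\omega=-(\partial u)\,dy+O(\zeta^{r-1})\,d\zeta .
\end{equation}

\begin{defn}
A time $t_j$ is \emph{elementary} at $p\in\Sigma$ if $\partial_j\omega$ has a double pole at $p$ and no other pole. We then write $f_p=f_j$, and say that the component of $p$ carries an elementary time.
\end{defn}

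The basic example is $t_j=t_{p,1}$, with the $a_i$ and the other $t_{q,k}$ held fixed. Every component has a point above every pole. Hence, \emph{in a Jimbo--Miwa--Ueno system with an irregular pole, every component carries an elementary time.}

Two points of an ordinary fibre of $x$ are in the same \emph{class} if $y$ and all the $f_j$ take the same values at them. A \emph{crossing} is a pair $\{b,b'\}$ of unramified points of an ordinary fibre with $y(b)=y(b')$ and $\frac{dy}{dx}(b)\ne\frac{dy}{dx}(b')$.

\begin{prop}\label{geometry}
Suppose that every component of $\Sigma$ carries an elementary time. Then all components are rational, $\Sigma$ is regular, and each class is a single point or a crossing. If a component carries elementary times at two different points, its ramification points are simple.
\end{prop}

\begin{proof}
Let $\partial$ be the derivative in a time which is elementary at a point $p$ of the component $\Sigma'$. By \eqref{poisson}, $f_p$ has one simple pole. Thus $f_p$ maps $\Sigma'$ isomorphically to $\PP$. It is constant on the other components, which therefore do not depend on this time. Since $df_p$ has no zero on $\Sigma'$, \eqref{rauch} shows that $dy\ne0$ at the ramification points of $\Sigma'$.

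The points of a class lie on different components, because $f_p$ is injective on $\Sigma'$. Suppose a class contains $b\in\Sigma'$ and $b'\notin\Sigma'$, and put $u=x(b)$. If $\partial u=0$, then $y(b)=y(b')$ is also annihilated by $\partial$. The function $\partial y=df_p/dx$ would then vanish at $b$, which is false. So $\partial u\neq0$.

It follows that $b'$ is not a ramification point and that the class has no third point. Indeed, in either case $u$ would belong to a finite set determined by the components other than $\Sigma'$, and so $\partial u=0$. By symmetry $b$ is unramified too. Differentiating $y(b)=y(b')$ gives
\[
\Bigl(\frac{dy}{dx}(b')-\frac{dy}{dx}(b)\Bigr)\partial u=\frac{df_p}{dx}(b)\neq0,
\]
so the class is a crossing.

Finally, suppose there are elementary times at two points $p\ne q$ of $\Sigma'$. At a ramification point with $r\ge3$, \eqref{rauch} shows that $df_p/df_q$ has a critical point. But in a global coordinate $z$ this ratio is a multiple of $(z-z_q)^2/(z-z_p)^2$, whose only critical points are $p$ and $q$.
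\end{proof}

\subsection{The two Lax pairs of Painlev\'e 2}\label{P2}

Let $(q,p)$ be a power series solution of $\hbar\dot q=p+q^2+t/2$, $\hbar\dot p=-2qp-\theta$. The $x$-equations of the two pairs in \cite{IM} have matrices
\[
L_{\rm JM}=\begin{pmatrix}x^2+p+\frac t2&x-q\\-2(xp+qp+\theta)&-x^2-p-\frac t2\end{pmatrix},\quad
L_{\rm HTW}=\begin{pmatrix}-q+\frac\theta{2x}&x-p-2q^2-t\\ \frac12+\frac p{2x}&q-\frac\theta{2x}\end{pmatrix}.
\]
The eigenvalues of $L_{\rm JM}$ are $\pm(x^2+t/2-\theta/x)+O(x^{-2})$. Multiplying $\Psi$ by $e^{sx/\hbar}$ adds a trivial time $s$, and $s\pm t/2$ are elementary at the two points above $\infty$. This holds for every $\theta$, including $\theta=0$, where the curve can be reducible.

For $L_{\rm HTW}$, the pole at $0$ is non-resonant if $\theta\ne0$. At $\infty$ we take $\Lambda=\diag(-\frac14,\frac14)$. The squares of the eigenvalues are $(x-t)/2+O(x^{-1})$. So this pole is non-resonant, the curve is connected, and $t$ is elementary.

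\subsection{Topological recursion}

Suppose that $\Sigma$ is regular with rational components. Put $\omega_{0,1}=\omega$. Let $\omega_{0,2}=B$ be $dz_1dz_2/(z_1-z_2)^2$ on each component and $0$ between different components. If the ramification points $b$ are simple, with local involutions $z\mapsto\bar z$, the recursion of \cite{EO} reads
\begin{multline*}
\omega_{g,n+1}(z_0,I)=\sum_b\Res_{z=b}\frac{\int_{\bar z}^zB(z_0,\cdot)}{2(\omega(z)-\omega(\bar z))}\Bigl[\omega_{g-1,n+2}(z,\bar z,I)\\
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}\omega_{g_1,1+|I_1|}(z,I_1)\,\omega_{g_2,1+|I_2|}(\bar z,I_2)\Bigr],
\end{multline*}
where the prime excludes $\omega_{0,1}$. At ramification points of higher order we use the extension of Bouchard and Eynard \cite{BE13}. We set $W_n^{\rm TR}=\sum_{g\geq0}\hbar^{2g-2+n}\omega_{g,n}$.

Let $c$ be a set of points above an ordinary point $u$, and let $z^1,\dots,z^r$ be the points above $x$ which tend to $c$ as $x\to u$. For a sequence $W=(W_n)$ of symmetric forms and a finite set $I$ of generic points, put
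\begin{equation}\label{Ek}
\cE_k[W](x;I)=\frac1{dx^k}\sum_{\substack{Z\subset\{z^1,\dots,z^r\}\\|Z|=k}}\ \sum_\mu\ \prod_{J\in\mu}W_{|J|}(J),\qquad1\le k\le r .
\end{equation}
Here $\mu$ runs over the partitions of $Z\sqcup I$ all of whose blocks meet $Z$. We use two known facts; see \cite{EO} for simple ramification and \cite{BBCCN,BBCKS} in general.
\begin{itemize}
\item[(T1)] For $2g-2+n>0$, the form $\omega_{g,n}$ is symmetric. Its poles are at the ramification points and have no residue.
\item[(T2)] (Loop equations.) If $c$ consists of one ramification point, all $\cE_k[W^{\rm TR}]$ are holomorphic at $x=u$.
\end{itemize}
With $S$ a local primitive of $\omega$, the free energies are
\begin{equation}\label{Fg}
F_g=\frac1{2-2g}\sum_b\Res_{b}S\,\omega_{g,1}\qquad(g\ge2).
\end{equation}
Only the derivatives of $F_0$ and $F_1$ will matter. We take for them the usual variational formulas
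\begin{equation}\label{F01}
\partial_jF_g=-\sum_p\Res_p\ \partial_jT_p\,\bigl(\omega_{g,1}-\delta_{g,0}\,dT_p\bigr)\qquad(g=0,1),
\end{equation}
where $p$ runs over the points above the poles. The recursion kernel in \cite{IM} has the opposite sign. Accordingly, $F_g$ and $\ln\tau$ there are the negatives of ours.

\section{Determinantal formulas and topological type property}

We now define the correlation functions, state the main theorems and prove them. The pole property and the statement on the tau-function are proved in the appendices.

\subsection{Determinantal formulas}

Formal diagonalization of the system gives a unique series $M(z)=\sum_k\hbar^kM^{(k)}(z)$, meromorphic on $\Sigma$, such that
\[
M^2=M,\qquad\hbar\,\partial_xM=[L,M],
\]
and $M^{(0)}(z)$ is the eigenprojector of $L^{(0)}$ for $y(z)$; see \cite[Theorem 3.1]{BEM2}. The $M(z)$ in a fibre are mutually orthogonal projectors of rank one with sum $1$. They are holomorphic wherever $L^{(0)}$ is holomorphic with distinct eigenvalues. Moreover
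\begin{equation}\label{Mt}
\hbar\,\partial_jM=[R_j,M].
\end{equation}
Indeed, the difference $X$ of the two sides satisfies $\hbar\,\partial_xX=[L,X]$ and $X=XM+MX$. By the first equation its lowest coefficient commutes with $M^{(0)}$, and by the second that coefficient vanishes.

Write locally $M=\psi\varphi$, with a column $\psi$ and a row $\varphi$ such that $\varphi\psi=1$. With $x_i=x(z_i)$, define
\[
K(z_1,z_2)=\frac{\varphi(z_1)\psi(z_2)}{x_2-x_1},\qquad K(z,z)=\frac1\hbar\,\varphi(z)L\psi(z).
\]
The correlation functions \cite{BeE,BBE} are the forms
\begin{equation}\label{Wn}
W_n(z_1,\dots,z_n)=(-1)^{n-1}\sum_{\sigma:\ n\text{-cycles}}\ \prod_{i=1}^nK(z_i,z_{\sigma(i)})\,dx_i .
\end{equation}
They depend only on $L$ and $M$. For instance
\[
W_1=\frac1\hbar\Tr(LM)\,dx,\qquad W_2=\frac{\Tr\bigl(M(z_1)M(z_2)\bigr)}{(x_1-x_2)^2}\,dx_1dx_2 .
\]
For $n\ge2$, $W_n$ is a power series in $\hbar$ and is linear in each $M(z_i)\,dx_i$.

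The vector $\hbar\,\partial_x\psi-L\psi$ is proportional to $\psi$. So $K$ is holomorphic at two distinct points $z,z'$ of a generic fibre, where
\begin{equation}\label{Kfibre}
K(z,z')=\hbar^{-1}\varphi(z)L\psi(z').
\end{equation}
On the diagonal $z_1=z_2$, the form $W_2-dx_1dx_2/(x_1-x_2)^2$ is holomorphic because $\Tr(M\partial_xM)=0$. For $n\ge3$, $W_n$ is holomorphic there because the residues cancel in pairs.

The tau-function is defined by
\begin{equation}\label{tau}
\partial_j\ln\tau=-\frac1\hbar\sum_p\Res_p\ \partial_jT_p\,\Bigl(W_1-\frac{dT_p}\hbar\Bigr),
\end{equation}
for the times which do not move a ramified pole. For unramified poles this is the definition of \cite{JMU}, since $W_1$ is a diagonal entry of $\Psi^{-1}d\Psi$ for a formal solution $\Psi$.

\subsection{Topological type property}

In \cite{BBE,IM} the TT property is a list of conditions on the $W_n$: a parity in $\hbar$, the estimate $W_n=O(\hbar^{n-2})$, and a restriction on the poles. Their purpose is to identify $W_n$ with $W_n^{\rm TR}$. We take this conclusion, which implies all three conditions, as the definition.

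\begin{defn}
A system is of \emph{topological type} if $\Sigma$ is regular with rational components and
\[
W_n=\sum_{g\ge0}\hbar^{2g-2+n}\omega_{g,n}\qquad\text{for all }n\ge1 .
\]
\end{defn}

Nothing is lost by asking for rational components: they are forced by the estimate $W_n=O(\hbar^{n-2})$ alone (Proposition \ref{rational}). Our main theorem is the following.

\begin{thm}\label{main}
Consider a Lax system of any rank with non-resonant poles, such that every component of its spectral curve carries an elementary time. Then the system is of topological type for $t$ in a dense open subset of $U$. For every time $t_j$ which does not move a ramified pole,
\begin{equation}\label{tauF}
\partial_j\ln\tau=\sum_{g\ge0}\hbar^{2g-2}\,\partial_jF_g .
\end{equation}
\end{thm}

\begin{cor}\label{cor:JMU}
The conclusions of Theorem \ref{main} hold for every formal power series solution of a Jimbo--Miwa--Ueno system with at least one irregular pole. In this case the ramification points are simple, so the recursion is the original one of \cite{EO}. The conclusions also hold for the Jimbo--Miwa pair of Painlev\'e 2 for all $\theta$, and for the Harnad--Tracy--Widom pair for $\theta\ne0$.
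\end{cor}

For the simplicity of the ramification points, note that a component on which $x$ has degree at least $2$ has two points above the irregular pole, and apply Proposition \ref{geometry}. The last assertion follows from Section \ref{P2}.

For a set $c$ of points in an ordinary fibre, and $z^1,\dots,z^r$ as in \eqref{Ek}, put
\[
\Pi_c(x)=M(z^1)+\dots+M(z^r).
\]
This projector is meromorphic near $x=u$. We say that $c$ \emph{splits off} if $\Pi_c$ is holomorphic at $u$. The next theorem concerns a single equation, with no times.

\begin{thm}\label{class}
Let $L$ have non-resonant poles and an irreducible regular spectral curve. The following are equivalent.
\begin{itemize}
\item[(a)] $L$ is of topological type.
\item[(b)] $\Sigma$ is rational and every ordinary point of $\Sigma$ splits off.
\item[(c)] $\Sigma$ is rational and $L$ is conjugate, by an element of $GL_d(\mathbb C[[\hbar]])$, to the matrix $L_\Sigma$ constructed from $(\Sigma,x,\omega)$ in Proposition \ref{construct}.
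\end{itemize}
\end{thm}

By (c) and Proposition \ref{construct}, such a system extends to a Lax system along any deformation of its curve which keeps the residues and the ramification profile.

\subsection{Proof of the main theorem using loop equations}

The loop equations of \cite{BeE,BBE,BEM1} involve all the sheets at once. We need a local version.

\begin{lem}\label{loop}
If $c$ splits off, then all $\cE_k[W]$ are holomorphic at $x=u$.
\end{lem}

\begin{proof}
Let $\psi_c$ be the $d\times r$ matrix with columns $\psi(z^\alpha)$, and $\varphi_c$ the $r\times d$ matrix with rows $\varphi(z^\alpha)$. Then $\psi_c\varphi_c=\Pi_c$ and $\varphi_c\psi_c=1$. Let $I=\{z_i\}$ and let $\eta$ be an indeterminate. By \eqref{Kfibre},
\[
\sum_{Z\subset\{z^1,\dots,z^r\}}\eta^{r-|Z|}\det K|_{Z\sqcup I}
=\det\begin{pmatrix}\eta+\hbar^{-1}\varphi_cL\psi_c&\Bigl(\dfrac{\varphi_c\psi(z_j)}{x_j-x}\Bigr)_j\\[3mm]
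\Bigl(\dfrac{\varphi(z_i)\psi_c}{x-x_i}\Bigr)_i&K|_I\end{pmatrix}.
\]
The right side is unchanged under $(\psi_c,\varphi_c)\mapsto(\psi_c\gamma,\gamma^{-1}\varphi_c)$, so it depends only on $\Pi_c$. A holomorphic projector has a holomorphic factorization. Hence the right side is holomorphic at $u$.

Now decompose permutations into cycles. Up to the factors $dx_i$, the coefficient of $\eta^{r-k}$ on the left is $\sum_{J\subset I}\cE_k[W](x;J)\det K|_{I\setminus J}$. The lemma follows by induction on $|I|$.
\end{proof}

\begin{prop}\label{reconstruct}
Let $\Sigma$ be regular. Suppose that every ordinary fibre is partitioned into single points and crossings, each of which splits off. Suppose also that each component contains a point $p$, outside the crossings of the partition, with the following property: some meromorphic function $f_p$ on $\Sigma$ has a simple pole at $p$, has no other pole, and takes equal values at the two points of each of these crossings. Then the system is of topological type.
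\end{prop}

\begin{proof}
The components are rational, so $W^{\rm TR}$ is defined. The differences $D_n=W_n-W_n^{\rm TR}$ are power series in $\hbar$. Suppose they are not all zero. Let $\nu\geq0$ be the least exponent of $\hbar$ which occurs in any of them, say in $D_{n+1}$. For a generic set $I$ of $n$ points, the coefficient $\delta(z)$ of $\hbar^\nu$ in $D_{n+1}(z,I)$ is then a non-zero meromorphic form on $\Sigma$.

This form has no pole in the fibres of the points of $I$, since $W_2$ and $B$ have the same singularity on the diagonal. By Lemma \ref{atpoles} and (T1), it has no pole above the $a_i$.

Let $c$ be a member of the partition, above any other ordinary point $u$. The $\cE_k[W]$ are holomorphic at $u$ by Lemma \ref{loop}. So are the $\cE_k[W^{\rm TR}]$: this is (T2) if $c$ is a ramification point, and otherwise every term is holomorphic.

In $\hbar^k\cE_k$, attach the power $\hbar^{|J\cap Z|}$ to the factor $W_{|J|}(J)$. Every factor is then $O(\hbar)$, except $\hbar W_1=\omega+O(\hbar)$, and the same is true for $W^{\rm TR}$. So a term of $\hbar^k(\cE_k[W]-\cE_k[W^{\rm TR}])$ contributes at order $\hbar^{\nu+1}$ only if one factor is $\hbar D_{n+1}(z^\alpha,I)$ and all the others are $\omega$. Multiplying by $\eta^{r-k}$ and summing over $k$, we find that
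\begin{equation}\label{key}
\sum_{\alpha=1}^r\frac{\delta(z^\alpha)}{dx}\prod_{\beta\ne\alpha}\bigl(\eta+y(z^\beta)\bigr)\quad\text{is holomorphic at }x=u .
\end{equation}
Setting $\eta=-y(z^\alpha)$ shows that $\frac{\delta(z^\alpha)}{dx}\prod_{\beta\neq\alpha}(y(z^\beta)-y(z^\alpha))$ is bounded.

If $c$ is a single point, this product vanishes to order exactly $r-1$ by regularity, as does $dx$. So $\delta$ is holomorphic at $c$. If $c$ is a crossing, $\delta$ has at most simple poles at its two points. The coefficient of $\eta$ in \eqref{key} shows that the two residues are opposite.

Apply the residue theorem on $\Sigma$ to $f_p^k\delta$. The contributions of the crossings cancel, so $\Res_pf_p^k\delta=0$ for all $k\ge0$. Thus $\delta$ vanishes to infinite order at $p$, and so it vanishes on the component of $p$. This holds for every component, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
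Partition the ordinary fibres into classes. By Proposition \ref{geometry}, $\Sigma$ is regular and the classes are single points or crossings. They split off by Lemma \ref{split}. The functions $f_p$ of the elementary times are constant on each class, by the definition of a class. So Proposition \ref{reconstruct} applies. Formula \eqref{tauF} is Proposition \ref{tauprop}.
\end{proof}

If $\Sigma$ is rational and there are no crossings, the functions $f_p$ always exist. The same proof therefore gives a criterion which needs no elementary time.

\begin{cor}\label{separate}
Suppose that the spectral curve of a Lax system is rational and regular, and that $y$ and the $f_j$ together separate the points of each ordinary fibre. Then the conclusions of Theorem \ref{main} hold.
\end{cor}

\subsection{Proof of the classification}

\begin{lem}\label{determine}
If $\Sigma$ is irreducible, then $W_1$, $W_2$ and $W_3$ determine $L$ up to conjugation by $GL_d(\mathbb C[[\hbar]])$.
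\end{lem}

\begin{proof}
Write $M_i=M(z_i)$ and $P_\pm$ for $\Tr(M_1M_2M_3)$ and $\Tr(M_1M_3M_2)$. The form $W_3$ determines $P_+-P_-$. The form $W_2$ determines
\[
P_+P_-=\Tr(M_1M_2)\Tr(M_2M_3)\Tr(M_3M_1).
\]
This gives $P_++P_-$ up to sign. The sign is fixed because $P_++P_-=2$ on the diagonal and $\Sigma^3$ is connected.

Choose a generic point $o$ and normalize $\psi$ by $\varphi(o)\psi(z)=1$. Then
\[
\varphi(z)\psi(z')=\frac{\Tr\bigl(M(o)M(z)M(z')\bigr)}{\Tr\bigl(M(o)M(z')\bigr)}
\]
is determined. Take as a basis the vectors $\psi(w_\alpha)$, where $\{w_\alpha\}$ is a generic fibre. In this basis $M(z)$ has entries $\varphi(w_\alpha)\psi(z)\,\varphi(z)\psi(w_\beta)$, so it is determined. Finally, $L$ is the sum over a fibre of $LM=\Tr(LM)M+\hbar(\partial_xM)M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Proposition \ref{reconstruct} gives (b)$\Rightarrow$(a). The matrix $L_\Sigma$ satisfies (b) by Proposition \ref{construct}, which gives (c)$\Rightarrow$(b). In particular $L_\Sigma$ is of topological type. If $L$ is too, then $L$ and $L_\Sigma$ have the same $W_n$, and Lemma \ref{determine} gives (c).
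\end{proof}

It remains to justify the restriction to rational curves. The next statement is the analogue of the result of \cite{ABDKS1} that KP integrability of the topological recursion forces the spectral curve to be rational.

\begin{prop}\label{rational}
If $W_3$ and $W_4$ vanish at $\hbar=0$, every component of $\Sigma$ is rational.
\end{prop}

\begin{proof}
Work at $\hbar=0$ on one component, with $\psi$ and $\varphi$ meromorphic, and write $K_{ij}=K(z_i,z_j)$. The equation $W_3=0$ says that $-K_{12}/K_{21}$ is a multiplicative cocycle. So after rescaling $\psi$ and $\varphi$ locally, $K$ is antisymmetric. For $E=1/K$, the equation $W_4=0$ then reads
\[
E_{12}E_{34}+E_{13}E_{42}+E_{14}E_{23}=0 .
\]
Fix generic $z_3,z_4$ and put $w(z)=K(z,z_4)/K(z,z_3)$. The rescaling multiplies $w$ by a constant, so $w$ is meromorphic on the whole component. We obtain $E_{12}E_{34}=E_{14}E_{24}(w(z_1)-w(z_2))$. Together with the singularity of $W_2=dx_1dx_2/E_{12}^2$ on the diagonal, this gives
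\[
W_2=\frac{dw(z_1)\,dw(z_2)}{(w(z_1)-w(z_2))^2}.
\]
For generic $z_2$, the only pole of $W_2$ outside a fixed finite set is $z_1=z_2$. Hence $w$ has degree one.
\end{proof}

\section{Fuchsian systems}

The only Jimbo--Miwa--Ueno systems not covered by Corollary \ref{cor:JMU} are the Schlesinger systems
\[
L=\sum_{i=1}^m\frac{A_i(t,\hbar)}{x-a_i},\qquad\sum_{i=1}^mA_i=0,
\]
whose times are the $a_i$. The exponents $\theta_p$ are the eigenvalues of the $A_i$. We call them \emph{generic} if they avoid a certain proper algebraic subset of the hyperplane $\sum_p\theta_p=0$, depending only on $d$ and $m$. Rank two is treated in \cite{MO}.

\begin{thm}\label{fuchs}
Let $m\ge4$.
\begin{itemize}
\item[(i)] For generic exponents, a formal solution of the Schlesinger system is of topological type if and only if its spectral curve is rational. In that case \eqref{tauF} holds.
\item[(ii)] For generic exponents and $m>d^2-3d+4$, every formal solution is of topological type.
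\item[(iii)] In every rank $d\ge3$ there are formal solutions which are not of topological type, although all components of $\Sigma$ are rational. In rank $4$ there are formal solutions for which $\Sigma$ is irreducible of genus one and the estimate $W_n=O(\hbar^{n-2})$ fails.
\end{itemize}
\end{thm}

\begin{proof}
The residues of $\omega$ on each component add up to zero, so $\Sigma$ is irreducible for generic exponents. By \eqref{poisson}, the function $f_i$ of the time $a_i$ has poles only above $a_i$, and $f_i+y$ is holomorphic there.

(i) Consider all rational curves $(\PP,x,\omega)$ such that $x$ has degree $d$ and is unramified above the $a_i$, the form $\omega$ has simple poles with residues $\theta_p$ above the $a_i$, and $y$ is holomorphic at ordinary points. They form an algebraic family. On each of them the $f_i$ are determined, up to constants, by their polar parts.

Call such a curve \emph{bad} if it is not regular, or if two points $b\neq b'$ of an ordinary fibre have the same values of $y$ and of all the $f_i$. The bad curves form a constructible set. By Corollary \ref{separate}, it suffices to show that this set does not dominate the space of parameters $(a,\theta)$.

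Suppose it does. Then over some open set of parameters there is a holomorphic family of bad curves with constant ramification profile, in which the offending points vary holomorphically. By \eqref{rauch}, every derivative of $\omega$ is holomorphic at ordinary points, so it is determined by its polar parts. Hence $\partial_{a_i}\omega=df_i$. If $\partial_{pq}$ denotes the derivative which raises $\theta_p$ and lowers $\theta_q$, then
\[
\partial_{pq}\,\omega=d\ln\frac{z-z_p}{z-z_q}.
\]
This form has no zero, so the curves are regular by \eqref{rauch}.

There is thus a pair $b,b'$ as above. Put $\mathcal S=\int_b^{b'}\omega$. Since $x$ and $y$ agree at the two endpoints, $\partial\mathcal S=\int_b^{b'}\partial\omega$ for every derivative $\partial$. In particular $\partial_{a_i}\mathcal S=f_i(b')-f_i(b)=0$. So $\partial_{pq}\mathcal S$, which is the logarithm of a cross-ratio of $b,b',z_p,z_q$, is independent of $a$.

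Choose $z$ so that $b=0$, $b'=\infty$ and one $z_p$ equals $1$. Then all the $z_p$ are independent of $a$. They include the zeros and poles of $(x-a_1)/(x-a_2)$, so this function of $z$ is independent of $a$ up to a constant factor. Evaluating it above $a_3$ and $a_4$, we find that the cross-ratio of $a_1,\dots,a_4$ is constant. This is absurd.

(ii) Suppose $\Sigma$ has genus $g\ge1$, and let $h=h^0(\Sigma,x^*\cO(1))$. Then $h\le d$. Each $f_i$ is a ratio of sections of $x^*\cO(1)$, and $y+\sum_if_i$ is constant because it has no poles. So the linear system of $x^*\cO(1)$ maps $\Sigma$ birationally onto a curve of degree $d$, and $2g\le(d-1)(d-2)$. The covering $x$ therefore depends on at most $2d-2+2g\le d(d-1)$ parameters.

The bundle $x_*\cO_\Sigma$ is the sum of $\mathcal V=\cO\oplus\cO(-1)^{h-2}$ and of line bundles of degree at most $-2$. Each $f_i$ is a section of $x_*\cO_\Sigma(a_i)$, hence of $\mathcal V(a_i)$. So $y$ is a section of $\mathcal V(a_1+\dots+a_m-2\infty)$, and it depends on $(m-1)+(h-2)(m-2)$ parameters.

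For fixed $a$, these curves thus form an algebraic family of dimension at most $(d-1)m+d^2-3d+3$. If $m>d^2-3d+4$, this is less than the number $dm-1$ of exponents. So for generic exponents $\Sigma$ is rational, and (i) applies.

(iii) By Proposition \ref{complete} and a scalar gauge transformation, there is a traceless Schlesinger system $(L,R_i)$ of rank two, of topological type, with irreducible curve and non-zero exponents $\pm\theta_i$. Apply the representation $\mathrm{Sym}^{d-1}$ of $\mathfrak{sl}_2$. We obtain a Schlesinger system of rank $d$ with distinct exponents $(d-1-2k)\theta_i$ at $a_i$. Each component of its curve is a copy of $\Sigma$ or of the base.

On the component with eigenvalue $(d-1)y$, the projector is $\mathrm{Sym}^{d-1}M$. So at $\hbar=0$ the two-point function there is $\beta^{d-2}B$, where $\beta=\Tr(M^{(0)}(z_1)M^{(0)}(z_2))$. The function $\beta$ is $1$ on the diagonal and $0$ at conjugate points. Hence $\beta^{d-2}B\ne B$ for $d\ge3$.

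For the second example, take two such systems $L$ and $\tilde L$ with the same poles, with no common branch point, and with $\theta_i\ne\pm\tilde\theta_i$. Then $L\otimes1+1\otimes\tilde L$ is a Schlesinger system of rank $4$ with distinct exponents at each pole. Its curve is the fibre product of the two double covers, which is connected of genus one. Now apply Proposition \ref{rational}.
\end{proof}

\section{Outlooks}

For Jimbo--Miwa--Ueno systems with an irregular pole, Corollary \ref{cor:JMU} settles the question completely. The following points remain open here.
\begin{itemize}
\item We do not know whether the bound $m>d^2-3d+4$ in Theorem \ref{fuchs} can be replaced by $m\ge4$. Nor do we know whether, for special exponents, an irreducible rational curve can carry a Schlesinger solution which is not of topological type.
\item Resonant poles are not treated. One example is the Harnad--Tracy--Widom pair at $\theta=0$, where a ramification point of Bessel type can lie above the pole.
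\item For other simple Lie algebras, the examples of Theorem \ref{fuchs}(iii) show that the spectral curve of an arbitrary representation is not the right object. The cameral curve is a natural replacement.
\end{itemize}

\appendix

\section{Proof of the pole property}

We first treat the poles of $L$ and then the ordinary points. Below $E_\alpha$ is the diagonal matrix unit, $T=\diag(T_\alpha)$, and a prime denotes $\partial_x$.

\begin{lem}\label{atpoles}
At a non-resonant pole there is a gauge transformation $\hat\Phi$ of the form $C\xi^\Lambda G$ which brings $L$ to a diagonal matrix $T'+\Delta$, with $\Delta=O(\xi^{-1})$, and with $\Delta=O(1)$ if the pole is unramified. The forms $M\,dx$ and $\hbar W_1-\omega$ are holomorphic above the pole. Hence so is $W_n$ for $n\ge2$.
\end{lem}

\begin{proof}
Put $\tilde\Lambda=G(0)^{-1}\Lambda G(0)$, where $G(0)$ is the value at $\zeta=0$. Then $\Phi^{-1}\Phi'=\tilde\Lambda/\xi+o(\xi^{-1})$. The gauge transformation $\Phi$ turns $L$ into $T'+P$, with $P=-\hbar\tilde\Lambda/\xi+o(\xi^{-1})$.

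The substitution $\zeta\mapsto e^{2\pi i/N}\zeta$ preserves $L$, so it permutes the eigenprojectors $\Phi E_\alpha\Phi^{-1}$. Letting $\zeta\to0$, we see that $e^{2\pi i\tilde\Lambda}$ is a monomial matrix for the monodromy permutation of the $T_\alpha$. The entries of $\Lambda$ differ by less than $1$, so $\tilde\Lambda$ is a polynomial in $e^{2\pi i\tilde\Lambda}$. Hence $\tilde\Lambda_{\alpha\beta}=0$ unless $\alpha$ and $\beta$ lie in the same orbit. For $\alpha\ne\beta$ in the same orbit, $T_\alpha-T_\beta$ has a pole. Therefore, for all $\alpha\ne\beta$,
\[
(T_\alpha'-T_\beta')^{-1}=O(\xi),\qquad(T_\alpha'-T_\beta')^{-1}P_{\alpha\beta}=o(1).
\]

We look for a further gauge transformation $1+X$, with $X$ off-diagonal. The equations are
\begin{equation}\label{iterate}
\Delta=\bigl(P(1+X)\bigr)_{\rm diag},\qquad[T',X]=\hbar X'+X\Delta-\bigl(P(1+X)\bigr)_{\rm off}.
\end{equation}
The entries of $\xi P$ lie in the ideal $(\zeta,\hbar)$. So, after inverting $\operatorname{ad}T'$, we get a contraction for the $(\zeta,\hbar)$-adic topology on the off-diagonal matrices $X=o(1)$. Its fixed point gives $\hat\Phi=\Phi(1+X)$ and $\Delta=-\hbar\tilde\Lambda_{\rm diag}/\xi+o(\xi^{-1})$.

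By uniqueness, the projectors on the $d$ sheets are $M_\alpha=\hat\Phi E_\alpha\hat\Phi^{-1}$. They are $o(\xi^{-1})$, again because the entries of $\Lambda$ differ by less than $1$. Moreover
\[
\Tr(LM_\alpha)=T_\alpha'+\Delta_\alpha+\hbar(\hat\Phi^{-1}\hat\Phi')_{\alpha\alpha}=T_\alpha'+o(\xi^{-1}).
\]
A meromorphic form on $\Sigma$ which is $o(\xi^{-1})\,d\xi$ at a point is holomorphic there.
\end{proof}

The next argument extends the one in \cite[Appendix B]{IM} from single sheets to classes.

\begin{lem}\label{split}
In any Lax system, every class splits off.
\end{lem}

\begin{proof}
Let $c$ be a class above $u$ at the time $t^0$. Choose constants such that the function $\kappa_0y+\sum_j\kappa_jf_j$ separates the classes of this fibre. Put
\[
\mathcal R=\kappa_0L+\sum_j\kappa_jR_j,\qquad\partial=\kappa_0\partial_x+\sum_j\kappa_j\partial_j .
\]
Then $\Pi=\Pi_c$ satisfies $\Pi^2=\Pi$ and, by \eqref{Mt}, $\hbar\,\partial\Pi=[\mathcal R,\Pi]$.

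Its leading term $\Pi^{(0)}$ is the spectral projector of $\mathcal R^{(0)}$ for an isolated group of eigenvalues. So $\Pi^{(0)}$ is holomorphic in $(x,t)$ near $(u,t^0)$. Decompose matrices into blocks according to $\Pi^{(0)}$, and suppose that $\Pi^{(0)},\dots,\Pi^{(k-1)}$ are holomorphic. The equation $\Pi^2=\Pi$ expresses the diagonal blocks of $\Pi^{(k)}$ through these terms. The differential equation shows that $[\mathcal R^{(0)},\Pi^{(k)}]$ is holomorphic. The two blocks of $\mathcal R^{(0)}$ have disjoint spectra, so the off-diagonal blocks of $\Pi^{(k)}$ are holomorphic as well.
\end{proof}

\section{Construction of Lax systems from rational curves}

The construction below is a formal version of the matching of global and local parametrices in the steepest descent method \cite{DKMVZ}. For constructions which start from the topological recursion, see \cite{BE17,EGMO}.

\begin{prop}\label{construct}
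Let $(\Sigma=\PP,x,\omega)$ be a regular curve, or a holomorphic family of regular curves with constant ramification profile and constant residues. Suppose that $x$ has degree $d$, that $y$ is holomorphic at ordinary points, and that the $d$ polar parts $T_\alpha$ of $S=\int\omega$ above each $a_i$ are pairwise distinct. Then there is a Lax system $(L_\Sigma,R_j)$ with this spectral curve and with non-resonant poles, in which every ordinary point splits off.
\end{prop}

\begin{proof}
Write $x=A(z)/D(z)$ with coprime polynomials. Let $V(x)$ be the matrix with entries
\[
z_\alpha^{k-1}\bigl(A'D-AD'\bigr)(z_\alpha)^{-1/2},\qquad1\le k\le d,
\]
where $z_\alpha$ runs over the fibre of $x$ and the primes denote $z$-derivatives. Near a point $u\in\PP$ with local coordinate $\xi$, let $V_u$ be block diagonal, with one block for each point $p$ above $u$. This block has entries $w^{k-1}(dw/d\xi)^{1/2}$, $1\le k\le r_p$, evaluated on the $r_p$ sheets, where $w$ is a local coordinate at $p$. The polynomials of degree less than $d$ give a basis of the functions on every fibre, counted with multiplicities. Hence $V=H_uV_u$, with $H_u$ holomorphic and invertible at $u$. Below, $e^{S/\hbar}$ is the diagonal matrix of the values on the sheets.

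At a ramification point of index $r$ we take $w=y$. The function $\Omega=xy-S$, regarded as a function of $y$ and $t$, satisfies $\partial_y\Omega=x$. Consider the formal Laplace expansions of
\[
(2\pi\hbar)^{-1/2}\int v^{k-1}e^{(xv-\Omega(v,t))/\hbar}\,dv,\qquad1\le k\le r,
\]
at the $r$ critical points $v=y(z^\alpha)$. They form an $r\times r$ matrix whose leading term is the corresponding block of $V_ue^{S/\hbar}$.

The operators $\hbar\partial_x$ and $\hbar\partial_j$ multiply the integrand by holomorphic functions. Weierstrass division by $x-\partial_v\Omega$ and integration by parts reduce any holomorphic factor, order by order in $\hbar$, to a combination of $1,v,\dots,v^{r-1}$ with coefficients holomorphic in $(x,t)$. So this matrix solves a holomorphic system in $x$ and $t$.

Above a branch point $u$, assemble these blocks, keeping the unramified blocks of $V_ue^{S/\hbar}$ unchanged. We get a block diagonal solution $\Psi_u=J_uV_ue^{S/\hbar}$ of a holomorphic system. Here $J_u=1+O(\hbar)$ is single-valued and meromorphic at $u$.

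Choose $Y=1+\sum_{k\geq1}\hbar^kY^{(k)}$, rational with poles only at the ordinary branch points, so that $YH_uJ_u^{-1}H_u^{-1}$ is holomorphic at each of them. At order $\hbar^k$ this condition only prescribes the polar parts of $Y^{(k)}$, so it can be met. Put
\[
\Psi=YVe^{S/\hbar},\qquad L_\Sigma=\hbar\,(\partial_x\Psi)\Psi^{-1},\qquad R_j=\hbar\,(\partial_j\Psi)\Psi^{-1}.
\]
These matrices are single-valued, because the residues of $\omega$ are constant. They are therefore rational, and $L_\Sigma^{(0)}=V\diag(y)V^{-1}$. Near a branch point, $\Psi$ is a holomorphic invertible matrix times $\Psi_u$. So $L_\Sigma$ and $R_j$ are holomorphic there, and each point above $u$ splits off. The same is clear at the other ordinary points.

At a pole we take $w=\zeta_p$. Then $V_u=\xi^\Lambda G_0$, where $\Lambda$ has entries $(2k-r_p-1)/2r_p$ and the blocks of $G_0$ are Fourier matrices with rescaled columns. So $\tilde\Lambda=G_0^{-1}\Lambda G_0$ is block diagonal with zero diagonal. We have $YV=\Phi=C\xi^\Lambda G$ with $G(0)=G_0$, and
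\[
\Phi^{-1}L_\Sigma\Phi=T'+\hbar\tilde\Lambda/\xi+o(\xi^{-1}).
\]
The iteration \eqref{iterate}, without the term $\hbar X'$, diagonalizes this matrix by conjugation and gives \eqref{normal}.
\end{proof}

\begin{prop}\label{complete}
Fix $d\geq2$ and pole orders $s_1+1,\dots,s_m+1$ with sum $\ell\ge3$. For generic exponents, the corresponding Jimbo--Miwa--Ueno system has formal solutions of topological type with irreducible spectral curve. Its times may range over a neighbourhood of a generic point.
\end{prop}

\begin{proof}
Fix finite $a_i$. Take a generic rational function $x$ of degree $d$, and a generic $y$ with poles of order $s_i+1$ above $a_i$ and double zeros above $\infty$. The resulting curve is regular, with simple branch points and distinct leading coefficients above each pole. Up to reparametrization, these data depend on $(2d-2)+(d(\ell-2)+1)=d\ell-1$ parameters. This is also the number of the $t_{p,k}$ and $\theta_p$, given that $\sum_p\theta_p=0$.

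Suppose a tangent vector $\partial$ fixes all polar parts. Then $\partial\omega$ is holomorphic on $\PP$, hence zero. By \eqref{rauch} the branch points do not move. They are local coordinates on the space of coverings, so the tangent vector is zero. Thus the $a_i$, $t_{p,k}$ and $\theta_p$ are local coordinates on the space of curves, and the algebraic map which they define is dominant. Now fix the $\theta_p$, and apply Propositions \ref{construct} and \ref{reconstruct}.
\end{proof}

\section{Tau-function and free energies}

\begin{prop}\label{tauprop}
Formula \eqref{tauF} holds for every Lax system of topological type with non-resonant poles, and every time $t_j$ which does not move a ramified pole.
\end{prop}

\begin{proof}
By \eqref{tau}, $\partial_j\ln\tau$ contains only even powers of $\hbar$, and the first two coefficients are given by \eqref{F01}. The assumption on $t_j$ and \eqref{poisson} imply that $f_j-\partial_jT_p$ is holomorphic at $p$. So for $g\ge2$ the coefficient of $\hbar^{2g-2}$ is
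\[
h_g=-\sum_p\Res_pf_j\,\omega_{g,1}=\sum_b\Res_bf_j\,\omega_{g,1},
\]
where $b$ runs over the ramification points. We must show that $h_g=\partial_jF_g$. We may assume that all poles are finite.

\emph{Variation of $\omega_{g,1}$.} In the gauge $\hat\Phi$ of Lemma \ref{atpoles}, $R_j$ becomes a matrix $\hat R$, which is diagonal by \eqref{Mt}. By \eqref{lax} it satisfies $\hat R'=\partial_j(T'+\Delta)$. Since the pole is fixed or unramified, we get $\hat R=\partial_jT+O(1)$ and $(\partial_j\hat\Phi)\hat\Phi^{-1}=o(\xi^{-1})$. So $R_j$ has the same polar part as $\sum_\alpha(\partial_jT_\alpha)M_\alpha$. Using \eqref{lax}, \eqref{Mt} and the partial fraction decomposition of $R_j$, we find
\[
\hbar\,\partial_jW_1(z)=\Tr\bigl(R_j'\,M(z)\bigr)\,dx=-\sum_p\Res_{w=p}f_j(w)\,W_2(w,z).
\]
Therefore $\partial_j\omega_{g,1}(z)=-\sum_p\Res_{w=p}f_j(w)\,\omega_{g,2}(w,z)$.

\emph{Dilaton equation.} We use
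\begin{equation}\label{dilaton}
\sum_b\Res_{w=b}S(w)\,\omega_{g,n+1}(w,I)=(2-2g-n)\,\omega_{g,n}(I),\qquad2g-2+n>0 .
\end{equation}
This is classical for simple ramification \cite{EO}. In general, multiply $\cE_k[W^{\rm TR}](x;I\cup\{w\})$ by $S(w)$ and integrate over fixed small circles around the points $b$. The result is holomorphic at $x=u$, and the pole of $B(w,z^\alpha)$ contributes $\omega(z^\alpha)$. So the variation
\[
\dot W_n=\frac1\hbar\Bigl(\delta_{n,1}\,\omega+\sum_b\Res_{w=b}S(w)\,W^{\rm TR}_{n+1}(w,\cdot)\Bigr)
\]
solves the linearization of (T2). So does $-\hbar\,\partial_\hbar W_n^{\rm TR}$. Their difference is a power series in $\hbar$ with poles only at the ramification points. Its lowest coefficient satisfies \eqref{key}, so it is holomorphic and vanishes. This proves \eqref{dilaton}.

\emph{Conclusion.} Differentiate \eqref{Fg} at fixed $x$. By \eqref{poisson}, $\partial_jS-f_j$ is locally constant, and constants do not contribute by (T1). The two formulas above give
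\[
(2-2g)\,\partial_jF_g=\sum_b\Res_b\bigl(f_j\,\omega_{g,1}+S\,\partial_j\omega_{g,1}\bigr)=h_g+(1-2g)h_g .
\]
Hence $\partial_jF_g=h_g$.
\end{proof}

\end{document}
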